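# A Change-of-Measure Proof of the Cut-Set Bounds for Networks with Zero-Delay Nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A node has zero delay if the symbol it transmits in a time slot may depend on the symbol it receives in that slot. Fong and Yeung established a cut-set bound on the capacity region of discrete memoryless networks with such nodes, and a second bound for codes in which every node has a delay. We give short, self-contained proofs of both. The idea is to run the given code on an auxiliary network that is severed along the cut, where the messages crossing the cut can only be guessed. The relative entropy between the true run and the severed run is exactly the blocklength times the cut-set expression, so one application of Jensen's inequality bounds the rate. The same auxiliary network also yields an exponential strong converse.

## I. Introduction

This paper concerns discrete memoryless networks (DMNs) in which a node may react to a received symbol within the time slot in which it arrives. The classical cut-set bound [2], [3, Sec. 15.10] excludes such nodes. El Gamal, Hassanpour and Mammen [4] and Baik and Chung [5] studied them as relays. Fong and Yeung [1] formulated a general model, in which each slot consists of several successive channel uses, and proved cut-set bounds for it.

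The proof in [1] starts from Fano's inequality and expands a mutual information over all channel uses. It bounds the two resulting families of conditional entropies separately, introduces a time-sharing variable, verifies a Markov chain for that variable, and checks that a limiting distribution factorizes correctly. The bound in [5] is also derived from Fano's inequality and the chain rule. Kramer [6, Thm. 1] proves a sharper bound in terms of code functions, from which the expression in [1] follows by a further chain-rule and Markov-chain argument [6, Sec. IV-A].

### A. Main Contribution

We replace these expansions by one identity. Let $P$ be the law induced by a code of length $n$, and let $p$ be its input-output distribution averaged over the slots. For each cut $T$ we build from $p$ a network that carries nothing from $T$ to $T^c$. If $Q$ is the law induced by the same code on that network, then

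$$D(P\|Q)=n\,I_T(p),$$

where $I_T$ is the cut-set expression of [1]. The identity comes from cancelling a common factor in $P/Q$. It needs no chain rule for entropy, no Markov-chain lemma and no time-sharing variable. The positive-delay bound, whose proof in [1] relies on an appendix, takes one paragraph.

Comparison with a useless channel is a known method. It is the meta-converse of Polyanskiy, Poor and Verdú [7], applied to channels with feedback in [8], and our Jensen step is the usual divergence form of Fano's inequality. The closest construction is the *simulating distribution* of Fong and Tan [9] for networks with unit delays. It varies with the slot, and it leads to a strong converse in which each cut has its own input distribution. Our construction differs in two ways. It is built from a single distribution that serves all slots and all cuts. It also keeps the conditional law of the outputs on the sending side, which produces the cancellation and accommodates zero delays.

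As a by-product we obtain a strong converse. For unit delays this is due to Fong and Tan [10] (see also Kosut and Kliewer [11]), who use the method of types as in Dueck and Körner [12] and Csiszár and Körner [13]. We use the same method. We are not aware of an earlier statement that covers zero-delay nodes.

### B. Paper Outline

Section II fixes notation, and Section III shows the idea on a single channel. Sections IV and V give the model and the theorems. Section VI proves the main theorem, and Section VII deduces the positive-delay bound. Section VIII, on which nothing else depends, proves the strong converse. Section IX concludes.

## II. Notation

Logarithms are to base 2. The node set is $\mathcal I=\{1,\dots,N\}$. For $A\subseteq\mathcal I$ we write $x_A=(x_i:i\in A)$ and $\mathbf x=x_{\mathcal I}$, and an empty tuple is a constant. A further subscript $k$ indicates the time slot, and a superscript $k$ collects slots $1,\dots,k$. Capital letters denote the corresponding random variables.

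If $p$ is a distribution of $(\mathbf x,\mathbf y)$ and $a,b$ are subtuples of $(\mathbf x,\mathbf y)$, then $p(a)$ and $p(a|b)$ denote the marginal and conditional probabilities. We take $p(\cdot|b)$ to be uniform when $p(b)=0$.

## III. A Motivating Example

Consider a code with $M$ messages for a channel $q(y|x)$ with feedback, and let $p$ be the average over $k$ of the law of $(X_k,Y_k)$. Replace the channel by one that ignores its input and emits $y$ with probability $p(y)$. The decoder now succeeds with probability $1/M$. The log-likelihood ratio between the two experiments is $\sum_k\log\frac{q(y_k|x_k)}{p(y_k)}$, whose mean on the true channel is exactly $nI_p(X;Y)$. Reliable decoding therefore forces $\log M$ to be at most about $nI_p(X;Y)$.

In a network, the nodes on the sending side of a cut also receive outputs, and these drive later channel uses. Summing them out would destroy the product form of the law. We will instead keep them in both experiments, with the same conditional law, so that their factors cancel.

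## IV. Generalized Discrete Memoryless Network

The model is that of [1].

**Definition 1.** A *discrete network* consists of finite alphabets $\mathcal X_i,\mathcal Y_i$ for $i\in\mathcal I$, two ordered partitions $(\mathcal S_1,\dots,\mathcal S_\alpha)$ and $(\mathcal G_1,\dots,\mathcal G_\alpha)$ of $\mathcal I$ (empty blocks are allowed), and channels $q^{(h)}(y_{\mathcal G_h}|u_h)$ for $1\le h\le\alpha$. Here

$$\mathcal S^h=\bigcup_{\ell\le h}\mathcal S_\ell,\qquad \mathcal G^h=\bigcup_{\ell\le h}\mathcal G_\ell,\qquad u_h=(x_{\mathcal S^h},y_{\mathcal G^{h-1}}).$$

**Definition 2.** A *delay profile* $B=(b_1,\dots,b_N)\in\{0,1\}^N$ is *feasible* if $i\in\mathcal S_h$ and $b_i=0$ imply $i\in\mathcal G^{h-1}$. For feasible $B$, a *$B$-code of length $n$* has independent messages $W_{i,j}$, uniform on $\{1,\dots,M_{i,j}\}$ with $M_{i,i}=1$, together with encoders and decoders

$$X_{i,k}=f_{i,k}\big(W_{\{i\}\times\mathcal I},Y_i^{k-b_i}\big),\qquad \hat W_{i,j}=g_{i,j}\big(W_{\{j\}\times\mathcal I},Y_j^n\big).$$

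We write $\mathbf W$ for the tuple of all messages, $M=\prod_{i,j}M_{i,j}$, and $\mathcal E$ for the event that $\hat W_{i,j}=W_{i,j}$ for all $i,j$.

**Definition 3.** The network is a *DMN* if, for every code and all $k$ and $h$,

$$\Pr\{Y_{\mathcal G_h,k}=y_{\mathcal G_h}\mid \mathbf W,\mathbf X^{k-1},\mathbf Y^{k-1},U_{h,k}\}=q^{(h)}(y_{\mathcal G_h}|U_{h,k}).\tag{1}$$

Call $(k,h)$ the *stage* that produces $Y_{\mathcal G_h,k}$, and order the stages lexicographically. Every code has the following causality property.

> **(C)** If $i\in\mathcal S^h$, then $X_{i,k}$ is a function of the messages of node $i$ and the symbols that node $i$ received at stages before $(k,h)$.

This is clear if $b_i=1$. If $b_i=0$, feasibility gives $i\in\mathcal G^{h-1}$, so $Y_{i,k}$ is also produced before stage $(k,h)$.

By (C), the conditioning in (1) amounts to conditioning on the messages and all earlier outputs. Multiplying over the stages gives the law of $(\mathbf W,\mathbf Y^n)$:

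$$P(\mathbf w,\mathbf y^n)=\frac1M\prod_{k=1}^n\prod_{h=1}^\alpha q^{(h)}(y_{\mathcal G_h,k}|u_{h,k}).\tag{2}$$

Here and below, the inputs are computed from $(\mathbf w,\mathbf y^n)$ by the encoders.

## V. Rate Regions and Their Cut-Set Bounds

**Definition 4.** A tuple $R=(R_{i,j})$ with $R_{i,i}=0$ is *$B$-achievable* if there is a sequence of $B$-codes of length $n\to\infty$ such that $\liminf_n\frac1n\log M_{i,j}\ge R_{i,j}$ and $\Pr\{\hat W_{i,j}\ne W_{i,j}\}\to0$ for all $i,j$. Let $\mathcal R_B$ be the closure of the set of such tuples. The *capacity region* $\mathcal C$ is the union of $\mathcal R_B$ over feasible $B$. The *positive-delay region* is $\mathcal R_{\mathbf 1}$, where $\mathbf 1=(1,\dots,1)$.

Let $\mathcal P$ be the set of distributions that factor as

$$p(\mathbf x,\mathbf y)=\prod_{h=1}^\alpha p(x_{\mathcal S_h}|x_{\mathcal S^{h-1}},y_{\mathcal G^{h-1}})\,q^{(h)}(y_{\mathcal G_h}|u_h).\tag{3}$$

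For $T\subseteq\mathcal I$, put $R_T=\sum_{(i,j)\in T\times T^c}R_{i,j}$ and $M_T=\prod_{(i,j)\in T\times T^c}M_{i,j}$. For any distribution $p$ of $(\mathbf x,\mathbf y)$, put

$$I_T(p)=\sum_{h=1}^\alpha I_p\big(X_{T\cap\mathcal S^h},Y_{T\cap\mathcal G^{h-1}};\,Y_{T^c\cap\mathcal G_h}\,\big|\,X_{T^c\cap\mathcal S^h},Y_{T^c\cap\mathcal G^{h-1}}\big).\tag{4}$$

The first two theorems are Theorems 1 and 2 of [1].

**Theorem 1.** *The capacity region satisfies*

$$\mathcal C\subseteq\mathcal R^{\rm out}:=\bigcup_{p\in\mathcal P}\ \bigcap_{T\subseteq\mathcal I}\{R:R_T\le I_T(p)\}.$$

**Theorem 2.** *For every $R\in\mathcal R_{\mathbf 1}$ there is a distribution $p(\mathbf x,\mathbf y)=p(\mathbf x)\prod_hq^{(h)}(y_{\mathcal G_h}|u_h)$ such that $R_T\le I_p(X_T;Y_{T^c}|X_{T^c})$ for all $T\subseteq\mathcal I$.*

**Theorem 3.** *For every $R\notin\mathcal R^{\rm out}$ there is an $\eta>0$ such that every code of length $n$, with any feasible delay profile and with $M_{i,j}\ge2^{nR_{i,j}}$ for all $i,j$, satisfies*

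$$P(\mathcal E)\le(n+1)^d\,2^{-n\eta},\qquad d=\prod_i|\mathcal X_i||\mathcal Y_i|.$$

**Remark 1.** Condition (3) is equivalent to the linear equations

$$p(u_h,y_{\mathcal G_h})=p(u_h)\,q^{(h)}(y_{\mathcal G_h}|u_h),\qquad 1\le h\le\alpha.\tag{5}$$

To obtain (5), sum out the later variables in (3). To obtain (3), substitute $p(u_h)=p(u_{h-1},y_{\mathcal G_{h-1}})\,p(x_{\mathcal S_h}|x_{\mathcal S^{h-1}},y_{\mathcal G^{h-1}})$ into (5) for $h=\alpha,\dots,1$. Hence $\mathcal P$ is convex and compact.

## VI. Proof of Cut-Set Bound on Capacity Region

Fix a code, a cut $T$ and a distribution $p$ of $(\mathbf x,\mathbf y)$. Let

$$v_h=(x_{T^c\cap\mathcal S^h},y_{T^c\cap\mathcal G^{h-1}}),\qquad z_h=y_{T^c\cap\mathcal G_h}$$

be the parts of the input and output of channel $h$ that belong to $T^c$. Since $v_h$ is a subtuple of $u_h$, definition (4) says that $I_T(p)$ is the mean under $p$ of

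$$\imath(\mathbf x,\mathbf y)=\sum_{h=1}^\alpha\log\frac{p(z_h|u_h)}{p(z_h|v_h)}.\tag{6}$$

The *severed network* has the channels

$$s^{(h)}(y_{\mathcal G_h}|u_h)=p(z_h|v_h)\;p(y_{T\cap\mathcal G_h}|u_h,z_h).\tag{7}$$

Thus the outputs in $T^c$ are drawn without looking at $T$, and the outputs in $T$ are drawn afterwards. Let $Q$ be the law of $(\mathbf W,\mathbf Y^n)$ when the code runs on this network, that is, (2) with $s^{(h)}$ in place of $q^{(h)}$.

**Lemma 1.** *For every $p$, we have $Q(\mathcal E)\le1/M_T$.*

*Proof.* By (C), the first factors $p(z_{h,k}|v_{h,k})$ in $Q$ depend only on $(w_{T^c\times\mathcal I},y_{T^c}^n)$. Sum $Q$ over $y_T^n$, one stage at a time, starting from the last. By (C), neither $u_{h,k}$ nor the factors of earlier stages involve $y_{T\cap\mathcal G_h,k}$, so each second factor in turn sums to one. This leaves

$$Q(\mathbf w,y_{T^c}^n)=\frac1M\prod_{k,h}p(z_{h,k}|v_{h,k}),$$

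which does not depend on $w_{T\times\mathcal I}$. So under $Q$, the tuple $W_{T\times T^c}$ is uniform and independent of $(W_{T^c\times\mathcal I},Y_{T^c}^n)$. Its estimate is a function of the latter pair, and is therefore correct with probability $1/M_T$. ∎

**Lemma 2.** *Let $p(\mathbf x,\mathbf y)=\frac1n\sum_{k=1}^nP\{\mathbf X_k=\mathbf x,\mathbf Y_k=\mathbf y\}$. Then $p\in\mathcal P$, and for every $T\subseteq\mathcal I$,*

$$P(\mathcal E)\log M_T\le nI_T(p)+1.\tag{8}$$

*Proof.* Averaging (1) over the past shows that the law of each $(\mathbf X_k,\mathbf Y_k)$ satisfies the linear equations (5). Hence so does $p$.

If $P(\mathbf w,\mathbf y^n)>0$, then every $(\mathbf x_k,\mathbf y_k)$ lies in the support of $p$. On that support the factors in (7) are positive, and (5) gives

$$q^{(h)}(y_{\mathcal G_h}|u_h)=p(z_h|u_h)\;p(y_{T\cap\mathcal G_h}|u_h,z_h).$$

The second factor is the same as in (7), so it cancels in $P/Q$, and

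$$\log\frac{P(\mathbf w,\mathbf y^n)}{Q(\mathbf w,\mathbf y^n)}=\sum_{k=1}^n\imath(\mathbf x_k,\mathbf y_k).$$

The same function $\imath$ appears in every slot. Taking expectations and using the definition of $p$,

$$D(P\|Q)=n\sum_{\mathbf x,\mathbf y}p(\mathbf x,\mathbf y)\,\imath(\mathbf x,\mathbf y)=nI_T(p).\tag{9}$$

Let $F$ equal $M_T$ on $\mathcal E$ and $1$ elsewhere. Then

$$P(\mathcal E)\log M_T-nI_T(p)\overset{\rm(a)}=\mathrm E_P\Big[\log\frac{FQ}{P}\Big]\overset{\rm(b)}\le\log\mathrm E_Q[F]\le\log\big(M_TQ(\mathcal E)+1\big)\overset{\rm(c)}\le1,$$

where (a) is (9), (b) is Jensen's inequality, and (c) is Lemma 1. ∎

***Proof of Theorem 1.*** Let $R\in\mathcal R_B$ and $\delta>0$. Choose a $B$-achievable $R'$ with $R'_T>R_T-\delta$ for all $T$. The codes achieving $R'$ have $P(\mathcal E)\to1$ by the union bound. Dividing (8) by $n$ and taking $n$ large shows that

$$\mathcal K_\delta=\{p\in\mathcal P:R_T\le I_T(p)+\delta\text{ for all }T\}$$

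is nonempty. These sets are compact, because $\mathcal P$ is compact and each $I_T$ is continuous. They decrease as $\delta\downarrow0$, so they have a common point $p$. This $p$ satisfies $R_T\le I_T(p)$ for all $T$. ∎

## VII. Proof of Cut-Set Bound on Positive-Delay Region

***Proof of Theorem 2.*** Put $q(\mathbf y|\mathbf x)=\prod_hq^{(h)}(y_{\mathcal G_h}|u_h)$. Summing over $y_{\mathcal G_\alpha},\dots,y_{\mathcal G_1}$ in this order shows that $q$ is a channel. Any $\mathbf 1$-code is also a code for the network with $\alpha=1$, $\mathcal S_1=\mathcal G_1=\mathcal I$ and the single channel $q$. Formula (2) is the same for the two networks, so the error probabilities are the same. Thus $\mathcal R_{\mathbf 1}$ lies in the capacity region of the single-channel network. For that network, (3) reads $p(\mathbf x)q(\mathbf y|\mathbf x)$ and (4) reads $I_p(X_T;Y_{T^c}|X_{T^c})$, so Theorem 1 gives the claim. ∎

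## VIII. Proof of Strong Converse

Lemma 1 holds for every $p$. We now apply it to empirical distributions.

***Proof of Theorem 3.*** For a distribution $t$ of $(\mathbf x,\mathbf y)$, define

$$\Delta(t)=\sum_{h=1}^\alpha\mathrm E_t\Big[\log\frac{t(Y_{\mathcal G_h}|U_h)}{q^{(h)}(Y_{\mathcal G_h}|U_h)}\Big],\qquad \eta=\min_t\Big\{\Delta(t)+\max_T\big(R_T-I_T(t)\big)\Big\}.$$

As a sum of conditional relative entropies, $\Delta$ is nonnegative and lower semicontinuous, so the minimum is attained. By (5), $\Delta$ vanishes exactly on $\mathcal P$. The maximum over $T$ is also nonnegative, since $T=\emptyset$ contributes zero. The two terms cannot both vanish when $R\notin\mathcal R^{\rm out}$, so $\eta>0$.

Let $\mathcal E_t$ be the part of $\mathcal E$ on which $((\mathbf x_k,\mathbf y_k))_{k=1}^n$ has empirical distribution $t$, and suppose that $P(\mathcal E_t)>0$. Then $\Delta(t)<\infty$. Choose $T$ to maximize $R_T-I_T(t)$, and form the severed network with $p=t$. On the support of $t$, equation (7) gives

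$$\frac{q^{(h)}(y_{\mathcal G_h}|u_h)}{s^{(h)}(y_{\mathcal G_h}|u_h)}=\frac{t(z_h|u_h)}{t(z_h|v_h)}\cdot\frac{q^{(h)}(y_{\mathcal G_h}|u_h)}{t(y_{\mathcal G_h}|u_h)}.$$

Multiplying over all stages shows that $P/Q$ equals the constant $2^{n(I_T(t)-\Delta(t))}$ on $\mathcal E_t$. By Lemma 1,

$$P(\mathcal E_t)\le\frac{2^{n(I_T(t)-\Delta(t))}}{M_T}\le2^{-n\eta}.$$

There are at most $(n+1)^d$ empirical distributions, and summing over them completes the proof. ∎

## IX. Conclusion

At the time-averaged distribution of a code, the Fong–Yeung cut-set expression is exactly the relative entropy per slot between the true network and a severed one. This identity, Jensen's inequality and compactness prove the bound on the capacity region for every feasible delay profile, with one distribution for all cuts. The positive-delay bound follows from the single-channel case. Building the severed network from an empirical distribution shows further that, outside the cut-set region, the probability of correct decoding decays exponentially.
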